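\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\HL}{\mathcal{L}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\closed}{\mathcal{C}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\KV}{\mathcal{KV}}
\newcommand{\RT}{\mathbf{RT}}
\newcommand{\Obs}{\mathsf{Obs}}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\bd}{\mathsf{bd}}
\newcommand{\scpr}[2]{\langle #1 | #2 \rangle}

\begin{document}

\title{An Elementary Proof of the Effective Spectral Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bounded self-adjoint operators on Hilbert space correspond to bounded
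\emph{observables}, i.e.\ valuations with values in the lattice of closed
linear subspaces. Neumann, Pape and Streicher have shown that this
correspondence is computable in both directions, so that the Spectral
Theorem is valid in the function realizability topos and in the
Kleene-Vesley topos.

We give a short proof of their theorem. Each direction is a single search,
for a polynomial in one case and for a vector in the other, and both searches
are justified by the same classical inequality. Neither Gel'fand duality nor
an effective theory of integration is required.
\end{abstract}

\maketitle

\section{Introduction}

Since J.~von Neumann's book \cite{vN} there have been two ways of describing
a quantum observable. One may give a self-adjoint operator $A$ on Hilbert
space $\HS$, or one may say which subspace of $\HS$ belongs to a given set of
real values. The \emph{Spectral Theorem} translates between these
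descriptions, and one may ask whether a machine can perform the translation.

In the setting of Weihrauch's Type Two Effectivity \cite{Wei} this was
answered by E.~Neumann, M.~Pape and T.~Streicher \cite{NPS}. They represent a
closed subspace $L$ by a test which recognizes the vectors \emph{outside} $L$,
where vectors are presented as linear functionals. An observable is then a map
from closed sets of reals to such subspaces. Their main result, Theorem~5.1 of
\cite{NPS}, states that for bounded operators the Spectral Theorem holds in
the \emph{function realizability topos} $\RT(\Kc_2)$ and in its effective
variant, the \emph{Kleene-Vesley topos} $\KV$.

Their proof passes through scalar valuations. An operator is turned into a
family of integrals by the constructive Gel'fand-Naimark theorem. Integrals
are related to valuations by the Portmanteau Theorem, a theorem of
Schr\"oder \cite{Sch} and an argument due to D.~Le\v{s}nik, and the way back
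uses the integration theory of Coquand and Spitters \cite{CS}. Scalar
valuations are finally linked to subspaces by Theorem~4.6 of \cite{NPS},
which rests on an appendix about balls and half spaces.

We will pass between operators and subspaces directly. If $E$ is the spectral
measure of $A$ then
\[ \|E(C)f(A)\| \;\le\; \sup_{t \in C} |f(t)| \]
for closed $C$ and continuous $f$. To recognize that a vector lies outside
the range of $E(C)$ we search for a polynomial $f$ which, in view of this
inequality, refutes membership. To compute $Ax$ we search for a vector $y$
such that $E(C)y$ is close to $\lambda E(C)x$ for all intervals
$C = [\lambda,\lambda + 1/n]$ of a grid, and here the inequality is used for
$f(t) = t - \lambda$. Apart from the classical Spectral Theorem, which
\cite{NPS} also presupposes, the tools are the Weierstrass approximation
theorem and K\"onig's Lemma. We take the definitions from \cite{NPS} but use
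none of its results.

Several ingredients have earlier sources. Describing spectral subspaces by
norm inequalities for polynomials in $A$ goes back to Lengyel and Stone
\cite{LS}, see also \cite{Lei}. Searching through countably many test
functions on a compact set is a feature of Le\v{s}nik's argument. The idea of
extracting metric information about a subspace from weak compactness of the
unit ball is taken from \cite{Neu,NPS}, and our Lemma~\ref{proj} is one half
of Theorem~4.6 of \cite{NPS} with a shorter proof. Lemmas~\ref{bound} and
\ref{compact} are known, cf.\ \cite{Bra03,Bra08}, and are proved here for
completeness. The error estimate for $Ax$ is a variant of the familiar one
for Riemann-Stieltjes sums. Our contribution consists in the two tests
\eqref{testp} and \eqref{testy} below, which make the intermediate theories
unnecessary.

Computability of spectra and of the continuous functional calculus is studied
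in \cite{BD,Dil} and, for $C^*$-algebras, in the recent paper \cite{EM}.
Colbrook \cite{Col} obtains spectral projections as limits by means of the
resolvent. These works start from the operator, and we know of no proof of
the two-way correspondence other than the one in \cite{NPS}.

\section{Operators and Observables}\label{classical}

This section is classical mathematics and involves no computability. Let
$\HS = \ell^2$ with standard basis $(e_k)$, closed unit ball $B(\HS)$ and
scalar product $\scpr{x}{y} = \sum x_k^* y_k$. We write $\HL$ for the set of
closed linear subspaces of $\HS$, $P_L$ for the projector onto $L \in \HL$,
$\closed(\RR)$ for the set of closed subsets of $\RR$ and $\SA$ for the set
of bounded self-adjoint operators on $\HS$.

\subsection{Spectral Measures}

For a projector valued Borel measure $E$ on $\RR$ and $x \in \HS$ let
$\mu_x(B) = \|E(B)x\|^2$. We use the classical Spectral Theorem in the
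following form, see e.g.\ \cite{vN,Pru}.

\begin{thm}\label{vN}
Let $c > 0$.
\begin{enumerate}
\item The formula $A = \int t \, dE(t)$ defines a bijection between the
      $A \in \SA$ with $\|A\| \le c$ and the projector valued measures $E$
      with $E([-c,c]) = 1$.
\item For continuous $f : \RR \to \RR$ the operator $f(A) = \int f \, dE$ is
      self-adjoint, depends linearly on $f$, has its usual meaning if $f$ is
      a polynomial, and satisfies $\|E(B)f(A)x\|^2 = \int_B f^2 \, d\mu_x$.
\item If $(E_t)_{t \in \RR}$ is an increasing, strongly right continuous
      family of projectors with $E_t = 0$ for $t < -c$ and $E_c = 1$ then
      $E_t = E((-\infty,t])$ for a unique $E$ as in \textup{(1)}.
\end{enumerate}
\end{thm}

From (2) we read off that for $\|A\| \le c$ and $C \in \closed(\RR)$
\begin{equation}\label{key}
 |f| \le \varepsilon \mbox{ on } C \cap [-c,c]
 \quad\Longrightarrow\quad
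 \|E(C)f(A)x\| \le \varepsilon \|x\| .
\end{equation}

\subsection{Observables}

A \emph{probability valuation} is a monotone map $v : \closed(\RR) \to [0,1]$
with $v(\emptyset) = 0$ and $v(\RR) = 1$ which preserves infima of decreasing
sequences and is \emph{modular}, i.e.\ $v(C) + v(D) = v(C \cup D) + v(C \cap D)$.
An \emph{observable} is a map $\nu : \closed(\RR) \to \HL$ such that
$\nu_x(C) = \|P_{\nu(C)}x\|^2$ is a probability valuation for each unit
vector $x$. It is \emph{bounded by} $c$ iff $\nu([-c,c]) = \HS$. An operator
$A \in \SA$ with spectral measure $E$ has the observable
\[ \nu^A(C) = E(C)\HS . \]
We check the well known fact that there are no further bounded observables.

\begin{lem}\label{bij}
The map $A \mapsto \nu^A$ is a bijection from the $A \in \SA$ with
$\|A\| \le c$ to the observables bounded by $c$.
\end{lem}

\begin{proof}
Injectivity holds since $E$ is determined by its values on the sets
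$(-\infty,t]$. If $\nu$ is bounded by $c$ then the valuation axioms show that
the projectors onto $\nu((-\infty,t])$ form a family as in
Theorem~\ref{vN}(3). Let $E$ be the resulting measure and $x$ a unit vector.
Then $\nu_x$ and $\mu_x$ agree on all $(-\infty,t]$, so modularity gives
\[ \nu_x([a,\infty)) \le \mu_x((t,\infty)) \le \nu_x([t,\infty))
   \qquad \mbox{for } t < a . \]
Letting $t$ increase to $a$ we see that they agree on $[a,\infty)$. By
modularity they agree on all closed intervals and on finite disjoint unions
of these. Every closed set is the intersection of a decreasing sequence of
such unions. Hence $P_{\nu(C)} = E(C)$ for all closed $C$.
\end{proof}

In particular, for bounded $\nu$ each $\nu_x$ extends to a measure, and
$\nu = \nu^A$ is equivalent to
\[ R(A,\nu) \;:\equiv\;
   \scpr{x}{Ax} = \int t \, d\nu_x(t) \ \mbox{ for all unit vectors } x \]
because an operator is determined by its quadratic form.

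\section{Represented Spaces}\label{rep}

\subsection{Names}

The elements of a \emph{represented space} have \emph{names} in $\NN^\NN$,
see \cite{Wei}. A map is \emph{computable} iff a Turing machine transforms
names of arguments into names of values. A predicate is \emph{semidecidable}
iff a machine, when given a name, halts precisely if the predicate holds.
Equivalently, it is a computable map to Sierpi\'nski space $\Sigma$. Such
predicates are closed under $\wedge$, $\vee$ and $\exists k \in \NN$. A name
of $f \in Y^X$ is a program with an oracle which transforms names of $x$ into
names of $f(x)$. Evaluation and currying are computable, and subsets inherit
their names.

A vector is \emph{rational} iff it has finite support and entries in
$\QQ + i\QQ$. A name of $x \in \HS$ is a sequence $(v_n)$ of rational vectors
with $\|x - v_n\| \le 2^{-n}$, and similarly for $\RR$ and $\CC$. The dual
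space $\HS' \subseteq \CC^\HS$ consists of the functionals $\scpr{z}{-}$ with
$z \in \HS$. We identify $\scpr{z}{-}$ with $z$ and call its names the
\emph{weak names} of $z$. The representations of \cite{NPS} are as follows.
\begin{enumerate}
\item A name of $A \in \SA \subseteq \HS^\HS$ computes $Ax$ from $x$.
\item A name of $C \in \closed(\RR) \cong \Sigma^\RR$ semidecides $t \notin C$.
\item A name of $L \in \HL \subseteq \Sigma^{\HS'}$ semidecides $z \notin L$
      from a weak name of $z$.
\item A name of an observable $\nu \in \Obs \subseteq \HL^{\closed(\RR)}$
      semidecides $z \notin \nu(C)$ from a name of $C$ and a weak name of $z$.
\end{enumerate}

\subsection{Bounds and Compactness}

\begin{lem}\label{bound}
From a name of a bounded linear map $T$ from $\HS$ to $\HS$ or $\CC$ one can
compute a positive integer $\ge \|T\|$.
\end{lem}

\begin{proof}
Apply $T$ to the name $(0,0,\dots)$ until the first output term $w$ appears.
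Suppose that only the first $N$ input terms have been read. Each $x$ with
$\|x\| \le 2^{-N}$ has a name starting with $N$ zeros, so $\|Tx - w\| \le 1$.
This includes $x = 0$, whence $\|T\| \le 2^{N+1}$.
\end{proof}

\begin{lem}\label{compact}
Semidecidable predicates, possibly with parameters, are closed under
$\forall t \in [-c,c]$, uniformly in $c \in \NN$, and under
$\forall z \in B(\HS)$ where $z$ is given by a weak name.
\end{lem}

\begin{proof}
Consider a machine with an extra input $\omega \in \{0,1\}^\NN$. By K\"onig's
Lemma it halts for all $\omega$ iff there is an $N$ such that it halts within
$N$ steps for all $\omega$, and this is semidecidable. Binary expansion maps
$\{0,1\}^\NN$ computably onto $[-c,c]$, which proves the first claim.

Splitting $\omega$ into countably many binary expansions we likewise obtain
all sequences $z = (z_k)$ with real and imaginary parts in $[-1,1]$. If
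$z \in B(\HS)$ then by the Cauchy-Schwarz inequality the following program
is a weak name of $z$: given a name $(v_n)$, output as $n$-th term the finite
sum $\scpr{z}{v_{n+1}}$ with error at most $2^{-n-1}$. Run the test for the
given predicate on this program, in parallel search for an $N$ with
$\sum_{k<N} |z_k|^2 > 1$, and halt as soon as one of the two succeeds. This
machine halts for all $\omega$ iff the predicate holds throughout $B(\HS)$.
\end{proof}

\begin{lem}\label{proj}
The predicate $\|P_L v\| < r$ is semidecidable in $L \in \HL$, $v \in \HS$
and $r \in \RR$.
\end{lem}

\begin{proof}
Since $\|P_L v\|$ is the maximum of $|\scpr{z}{v}|$ over
$z \in L \cap B(\HS)$, the predicate is equivalent to
$\forall z \in B(\HS).\; z \notin L \,\vee\, |\scpr{z}{v}| < r$.
Apply Lemma~\ref{compact}.
\end{proof}

\section{The Effective Spectral Theorem}\label{main}

Throughout this section $E$ is the spectral measure of $A$. It serves only to
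verify the algorithms and is never computed.

\subsection{From Operators to Observables}

\begin{prop}\label{forth}
The map $\SA \to \Obs : A \mapsto \nu^A$ is computable.
\end{prop}

\begin{proof}
Given names of $A$ and $C$ and a weak name of $z$ we must semidecide
$z \notin \nu^A(C)$. Compute $c \ge \|A\|$ and $m \ge \|z\|$ by
Lemma~\ref{bound}, and search for a polynomial $p \in \QQ[t]$ and a
$k \in \NN$ such that
\begin{equation}\label{testp}
 |p| < 1 \mbox{ on } C \cap [-c,c]
 \qquad\mbox{and}\qquad
 |\scpr{z}{p(A)e_k}| > m .
\end{equation}
The first condition says $\forall t \in [-c,c].\; t \notin C \vee |p(t)| < 1$
and so is semidecidable by Lemma~\ref{compact}. The second is semidecidable
because $p(A)e_k$ can be computed from $A$.

If $z \in \nu^A(C)$ the search fails, since the first condition and
\eqref{key} imply
\[ |\scpr{z}{p(A)e_k}| = |\scpr{z}{E(C)p(A)e_k}| \le m . \]

If $z \notin \nu^A(C)$ then $\mu_z(\RR \setminus C) > 0$. Let $f$ be a
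continuous real function with zero set $C$. Then
$\|f(A)z\|^2 = \int f^2 \, d\mu_z > 0$, so
$\scpr{z}{f(A)e_k} = \scpr{f(A)z}{e_k} \neq 0$ for some $k$. Scaling $f$ we
may assume $|\scpr{z}{f(A)e_k}| > 2m$. By the Weierstrass theorem there is a
$p \in \QQ[t]$ with $|p - f| < 1$ on $[-c,c]$. Then $|p| < 1$ on
$C \cap [-c,c]$, and $\|(p-f)(A)e_k\| \le 1$ by \eqref{key} for the closed
set $\RR$. Hence \eqref{testp} holds and the search succeeds.
\end{proof}

\subsection{From Observables to Operators}

\begin{prop}\label{back}
From a name of $\nu^A$ and a positive integer $c$ bounding $\nu^A$ one can
compute a name of $A$.
\end{prop}

\begin{proof}
We must approximate $Ax$ for given $x$, and by scaling we may assume
$\|x\| \le 1$. For $n \ge 1$ cover $[-c,c]$ by the $2cn$ intervals
$C_k = [\frac{k}{n},\frac{k+1}{n}]$ with $-cn \le k < cn$. Search for a
rational vector $y$ such that
\begin{equation}\label{testy}
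 \bigl\| E(C_k)\bigl(y - \tfrac{k}{n}x\bigr) \bigr\| < \tfrac{2}{n}
 \qquad \mbox{for all } k .
\end{equation}
This is semidecidable by Lemma~\ref{proj} applied to $L = \nu^A(C_k)$.
By \eqref{key} for $f(t) = t - \frac{k}{n}$ we have
\begin{equation}\label{exact}
 \bigl\| E(C_k)\bigl(Ax - \tfrac{k}{n}x\bigr) \bigr\| \le \tfrac{1}{n}
 \qquad \mbox{for all } k .
\end{equation}
So every $y$ with $\|y - Ax\| < \frac{1}{n}$ satisfies \eqref{testy}, and
the search terminates. Conversely, for any $y \in \HS$ satisfying
\eqref{testy} we get $\|E(C_k)(y - Ax)\| < \frac{3}{n}$ from \eqref{exact}.
As the $C_k$ cover $[-c,c]$ it follows that
\begin{equation}\label{error}
 \|y - Ax\|^2 \;\le\; \sum_k \|E(C_k)(y - Ax)\|^2
 \;<\; 2cn \cdot \frac{9}{n^2} \;=\; \frac{18c}{n} .
\end{equation}
Thus $n = 18c \cdot 4^j$ yields $Ax$ with error at most $2^{-j}$.
\end{proof}

\subsection{The Spectral Theorem within $\RT(\Kc_2)$ and $\KV$}

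It remains to express this in the language of the two toposes, for which we
refer to \cite{Bau,vO}. Represented spaces are objects of both, with
exponentials as in Section~\ref{rep} and with subsets as
$\neg\neg$-subobjects. A sentence about them holds in $\RT(\Kc_2)$ iff it has
a realizer, and in $\KV$ iff it has a computable one. A realizer of an
existential formula supplies a name of a witness. Formulas built from
equations by $\wedge$, $\Rightarrow$ and $\forall$ have a fixed computable
realizer whenever they are true.

Write $\bd(\nu)$ for $\exists c \in \NN.\; \nu([-c,c]) = \HS$. Its realizers
supply a bound, which cannot be dispensed with (see Appendix~\ref{nobound}).
The integral occurring in $R$ is computable from $\nu$, $c$ and $x$, since
for $\nu = \nu^A$ it equals $\scpr{x}{Ax}$. As morphisms of represented
spaces are determined by their underlying functions, any internal
construction of the integral gives this same morphism. So $R$ is a
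universally quantified equation, and we arrive at Theorem~5.1 of \cite{NPS}.

\begin{thm}\label{spec}
The Spectral Theorem for bounded self-adjoint operators, i.e.
\begin{align*}
 &\forall A \in \SA.\; \exists!\, \nu \in \Obs.\;\; \bd(\nu) \wedge R(A,\nu) \\
 &\forall \nu \in \Obs.\;\; \bd(\nu) \Rightarrow \exists!\, A \in \SA.\; R(A,\nu)
\end{align*}
holds in $\RT(\Kc_2)$ and in $\KV$. For each $c > 0$, and in particular for
$c = 1$, the correspondence restricts to a computable isomorphism between
self-adjoint operators of norm at most $c$ and observables bounded by $c$.
\end{thm}

\begin{proof}
By Lemma~\ref{bij} both sentences are true classically. The witnesses $\nu$
and $c$ in the first are computed by Proposition~\ref{forth} and
Lemma~\ref{bound}, and the witness $A$ in the second by
Proposition~\ref{back}. The remaining clauses, uniqueness included, have
equations as conclusions and are realized because they are true. The last
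claim follows from Lemma~\ref{bij} and the same two propositions.
\end{proof}

The description of convergence which accompanies the theorem in \cite{NPS}
also follows. Recall from \cite{BSS} that for the topologies induced by the
representations computable maps are continuous, and that $f_j \to f$ in (a
subspace of) $Y^X$ iff $x_j \to x$ always implies $f_j(x_j) \to f(x)$.

\begin{cor}
For $A_j, A \in \SA$ of norm at most $c$ the following are equivalent.
\begin{enumerate}
\item $A_j \to A$ in the strong operator topology.
\item $\nu^{A_j} \to \nu^A$ in $\Obs$.
\item $\limsup_j \nu^{A_j}_x(C) \le \nu^A_x(C)$ for all unit vectors $x$ and
      all $C \in \closed(\RR)$.
\end{enumerate}
\end{cor}

\begin{proof}
We may take $c$ to be an integer. From (1) and
$\|A_j x_j - Ax\| \le c\|x_j - x\| + \|A_j x - Ax\|$ we get $A_j \to A$ in
$\SA$, and thus (2) by Proposition~\ref{forth}. By Lemma~\ref{proj} the
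condition $\nu_x(C) < r$ is open in $\nu$, so (2) implies (3). Assume (3) and
fix $n$ and a unit vector $x$. By \eqref{exact} and (3), for all large $j$
the vector $y = Ax$ satisfies \eqref{testy} for the spectral measure of
$A_j$. Then $\|Ax - A_j x\|^2 < 18c/n$ by \eqref{error}, which proves (1).
\end{proof}

\section{Conclusion and Future Work}

We have reduced the effective Spectral Theorem to the tests \eqref{testp} and
\eqref{testy}. The first requires compactness of an interval and the second
weak compactness of the unit ball. Like the original theorem, our result
concerns bounded operators. The extension to unbounded operators conjectured
in \cite{NPS} is not treated here, but it seems natural to try the same tests
on the Cayley transform. We have made no attempt at efficiency, and it would
be interesting to know how far the two searches can be restricted.

\appendix

\section{Why a Bound has to be Supplied}\label{nobound}

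Without the bound $c$ the map $\nu^A \mapsto A$ is not even continuous. Let
$A_j x = j \scpr{e_j}{x} e_j$. For $x = \sum_{j \ge 1} e_j/j$ we have
$\|A_j x\| = 1$ for all $j \ge 1$, so $(A_j)$ does not converge to the zero
operator in $\SA$.

Nevertheless $\nu^{A_j} \to \nu^0$ in $\Obs$. Suppose that $C_j \to C$ in
$\closed(\RR)$, that $z_j \to z$ in $\HS'$ and that $z \notin \nu^0(C)$. Then
$0 \notin C$ and $\scpr{z}{e_k} \neq 0$ for some $k$. For all large $j > k$
we therefore have $0 \notin C_j$ and $\scpr{z_j}{e_k} \neq 0$. Hence
$\nu^{A_j}(C_j) \subseteq \CC e_j$ and $z_j \notin \CC e_j$, so that
$z_j \notin \nu^{A_j}(C_j)$, as required.

\section{Subspaces and Pure States}

The other half of Theorem~4.6 of \cite{NPS} was not needed above, but it too
has a short proof. Let $S(\HS)$ be the space of unit vectors modulo phase,
named by their representatives, and let $\Ic$ be $[0,1]$ with numbers named
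by enumerations of their strict rational upper bounds.

\begin{prop}
The map $s : \HL \to \Ic^{S(\HS)}$ with $s(L)(x) = \|P_L x\|^2$ is
computable and has a computable inverse on its image.
\end{prop}

\begin{proof}
Computability of $s$ is Lemma~\ref{proj}. Given $s(L)$ and a weak name of $z$,
compute $m \ge \|z\|$ and search for a rational vector $v \neq 0$ with
$m\|P_L v\| < |\scpr{z}{v}|$. This is semidecidable because
$\|P_L v\|^2 = \|v\|^2 \, s(L)(v/\|v\|)$. If $z \in L$ there is no such $v$,
as $\scpr{z}{v} = \scpr{z}{P_L v}$. If $z \notin L$ the inequality holds for
$v = z - P_L z$ and hence for all rational vectors sufficiently close to it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSS} I.~Battenfeld, M.~Schr\"oder and A.~Simpson.
A convenient category of domains.
\emph{Electron.\ Notes Theor.\ Comput.\ Sci.} 172 (2007), 69--99.

\bibitem{Bau} A.~Bauer.
\emph{The Realizability Approach to Computable Analysis and Topology}.
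PhD thesis, Carnegie Mellon University, 2000.

\bibitem{Bra03} V.~Brattka.
Effective representations of the space of linear bounded operators.
\emph{Appl.\ Gen.\ Topol.} 4 (2003), 115--131.

\bibitem{Bra08} V.~Brattka.
Borel complexity and computability of the Hahn-Banach Theorem.
\emph{Arch.\ Math.\ Logic} 46 (2008), 547--564.

\bibitem{BD} V.~Brattka and R.~Dillhage.
Computability of the spectrum of self-adjoint operators.
\emph{J.\ Univers.\ Comput.\ Sci.} 11 (2005), 1884--1900.

\bibitem{Col} M.~J.~Colbrook.
Computing spectral measures and spectral types.
\emph{Comm.\ Math.\ Phys.} 384 (2021), 433--501.

\bibitem{CS} T.~Coquand and B.~Spitters.
Integrals and valuations.
\emph{J.\ Log.\ Anal.} 1 (2009), paper 3.

\bibitem{Dil} R.~Dillhage.
Computability of the spectrum of self-adjoint operators and the computable
operational calculus.
\emph{Electron.\ Notes Theor.\ Comput.\ Sci.} 202 (2008), 339--364.

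\bibitem{EM} C.~J.~Eagle and T.~H.~McNicholl.
The computable functional calculus. arXiv:2606.05456, 2026.

\bibitem{Lei} H.~Leinfelder.
A geometric proof of the spectral theorem for unbounded self-adjoint operators.
\emph{Math.\ Ann.} 242 (1979), 85--96.

\bibitem{LS} B.~A.~Lengyel and M.~H.~Stone.
Elementary proof of the spectral theorem.
\emph{Ann.\ of Math.} 37 (1936), 853--864.

\bibitem{Neu} E.~Neumann.
Computational problems in metric fixed point theory and their Weihrauch degrees.
\emph{Log.\ Methods Comput.\ Sci.} 11(4:20), 2015.

\bibitem{NPS} E.~Neumann, M.~Pape and T.~Streicher.
Computability in basic quantum mechanics.
\emph{Log.\ Methods Comput.\ Sci.} 14(2:14), 2018. arXiv:1610.09209.

\bibitem{vN} J.~von Neumann.
\emph{Mathematische Grundlagen der Quantenmechanik}. Springer, 1932.

\bibitem{vO} J.~van Oosten.
\emph{Realizability: An Introduction to its Categorical Side}. Elsevier, 2008.

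\bibitem{Pru} E.~Prugove\v{c}ki.
\emph{Quantum Mechanics in Hilbert Space}. Academic Press, 1971.

\bibitem{Sch} M.~Schr\"oder.
Admissible representations for probability measures.
\emph{Math.\ Log.\ Q.} 53 (2007), 431--445.

\bibitem{Wei} K.~Weihrauch.
\emph{Computable Analysis}. Springer, 2000.

\end{thebibliography}

\end{document}
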